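\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SL}{\mathrm{SL}_{2}(\mathbb{C})}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\area}{area}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{$A$-polynomials of alternating knots}
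\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We show that the $A$-polynomial determines an alternating knot up to finitely many possibilities among alternating knots.
  In fact, only finitely many alternating knots have an $A$-polynomial of given degree.
  For all hyperbolic knots of bounded twist number, the degree is shown to grow at least linearly with the crossing number.
  Both results come from a maximal component of the eigenvalue variety of an augmented knot, on which a twice-punctured disc degenerates to a Euclidean orbifold.
\end{abstract}

To a knot $K$ in $\Sph^{3}$, Cooper, Culler, Gillet, Long and Shalen attached in \cite{CCGLS} a polynomial $A_{K}(m,\ell)$ without repeated factors, which records the eigenvalues taken on a meridian and a longitude by the representations of the knot group in $\SL$.
A basic problem is to decide how much of $K$ can be recovered from $A_{K}$.
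Dunfield and Garoufalidis in \cite{DG}, and Boyer and Zhang in \cite{BZ}, deduced from the work of Kronheimer and Mrowka that $A_{K}$ recognizes the unknot.
Following Ni and Zhang \cite{NiZhang}, Baldwin and Sivek showed in \cite{BS} that a variant of it tells torus knots from all other knots.
It is not a complete invariant, since distinct torus knots can share it, and the natural question is whether it is \emph{finite-to-one}.

Alternating knots are the first large family on which to test this question.
By the theorem of Kauffman, Murasugi and Thistlethwaite (see \cite{Thistlethwaite}), the span of the Jones polynomial of an alternating knot is its crossing number, so it takes each value finitely many times.
The analogous finiteness for the degree of $A_{K}$ would follow if the boundary slopes of the two checkerboard surfaces were known to appear on its Newton polygon.
For two-bridge knots, the ideal points that produce such slopes were determined by Ohtsuki in \cite{Ohtsuki}.
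In general, a boundary slope can be missed by the $A$-polynomial, as Chesebro and Tillmann showed in \cite{CT}.

In this article we obtain the finiteness for all alternating knots by a different route:

\begin{theorem}
\label{th:alternating}
  For every $d$, there are only finitely many alternating knots whose $A$-polynomial has degree at most $d$.
  In particular, the $A$-polynomial is finite-to-one on alternating knots.
\end{theorem}

The main step does not use alternation.
A \emph{twist region} of a diagram is a maximal chain of bigons placed end to end, or a crossing adjacent to no bigon.
Let $\tw(K)$ be the least number of twist regions in a diagram of $K$, and let $\cro(K)$ be the crossing number.

\begin{theorem}
\label{th:twist}
  For every $t$ there is a constant $c_{t}>0$ such that every hyperbolic knot $K$ with $\tw(K)\leq t$ satisfies
  \[
    \deg_{\ell}A_{K}\geq c_{t}\,\cro(K).
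  \]
\end{theorem}

The twist knots, whose $A$-polynomials were computed by Hoste and Shanahan in \cite{HS}, show that linear growth is the best possible.
Our constants $c_{t}$ are not explicit, and we do not settle whether the $A$-polynomial is finite-to-one on all knots.

Knots of bounded twist number are Dehn fillings of finitely many links.
Their $A$-polynomials are thus governed by the \emph{eigenvalue varieties} of these links, defined by Tillmann in \cite{Tillmann}.
Malabre used $1/q$-Dehn fillings in \cite{Malabre} to build components of maximal dimension in the eigenvalue varieties of Brunnian links;
here we go the other way, from one well-chosen maximal component to the fillings.
The obvious candidate is the geometric component, whose behaviour under filling was studied by Petersen and Reid in \cite{PR}.
The difficulty is the \emph{geometric isolation} discovered by Neumann and Reid in \cite{NR}:
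the eigenvalue variety of a hyperbolic manifold can have a geometric component which is a product, and infinitely many fillings then inherit the same curve from it.

We construct a component on which this cannot happen.
A circle surrounding a twist region bounds a twice-punctured disc, which becomes a Euclidean orbifold when its three boundary curves are given order $3$.
Close to this degeneration, the meridian of the circle has a very small eigenvalue, and the place where it vanishes moves with the meridian of the knot.
Such degenerations are familiar from the proof of the Orbifold Theorem \cite{BLP,CHK}.
To pass from Theorem~\ref{th:twist} to Theorem~\ref{th:alternating}, we bound the twist number in terms of the degree, by means of theorems of Hodgson and Kerckhoff \cite{HK} and of Lackenby and Purcell \cite{LP}.

There are two sections.
The first one fixes the notation for eigenvalue varieties and constructs the component just described.
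The second one turns to Dehn fillings and proves Theorem~\ref{th:twist}, and then Theorem~\ref{th:alternating}.

\section{Eigenvalue varieties of augmented knots}
\label{sec:augmented}

After a short account of eigenvalue varieties, we state Proposition~\ref{prop:key}, whose proof occupies the rest of this section.

\subsection{Eigenvalue varieties}

Let $L$ be an oriented link in $\Sph^{3}$ with exterior $N$, and let $(\mu_{J},\lambda_{J})$ be the meridian and the longitude of a component $J$.
Consider a representation $\rho\colon\pi_{1}N\to\SL$ and choose, for each $J$, a common eigenline of $\rho(\mu_{J})$ and $\rho(\lambda_{J})$.
The corresponding eigenvalues $(m_{J},\ell_{J})_{J\subset L}$ form an \emph{eigenvalue point} of $\rho$.
The \emph{eigenvalue variety} $\EE(L)$ is the Zariski closure in $(\CC^{\ast})^{2|L|}$ of the set of all eigenvalue points.
Its components have dimension at most $|L|$ by \cite{Tillmann}, and those of dimension $|L|$ are called \emph{maximal}.

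For a knot $K$, the variety $\EE(K)$ is the union of a curve and a finite set.
The polynomial $A_{K}$ is the equation of this curve, taken without repeated factors and not divisible by $m$ or $\ell$.
We write $\deg A_{K}$ for its total degree and $\deg_{\ell}A_{K}$ for its degree in $\ell$.
Both are positive, because abelian representations contribute the factor $\ell-1$.

The next lemma is classical, and goes back to Neumann and Zagier \cite{NZ} for deformations of a hyperbolic structure.

\begin{lemma}
\label{lem:isotropic}
  Consider a holomorphic family of representations of $\pi_{1}N$ over a polydisc, with a holomorphic choice of eigenvalue points.
  Assume that, for each $J$, one of the functions $m_{J},\ell_{J}$ omits the values $\pm1$.
  Then
  \[
    \sum_{J\subset L}d\log m_{J}\wedge d\log\ell_{J}=0.
  \]
\end{lemma}

\begin{proof}
  Two tangent vectors $\partial,\partial'$ at a point of the polydisc define two classes in $H^{1}(N;\mathfrak{sl}_{2}(\CC))$, with coefficients twisted by the adjoint representation.
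  Their cup product under the trace form lies in $H^{2}(N;\CC)$, so it vanishes on $\partial N$.
  On the torus around $J$ the family can be diagonalized holomorphically, which does not change the cohomology classes.
  The cup product therefore takes on this torus the value
  \[
    2\,(\partial\log m_{J}\;\partial'\log\ell_{J}-\partial'\log m_{J}\;\partial\log\ell_{J}),
  \]
  up to a sign which is the same for all $J$.
\end{proof}

\subsection{Crossing circles}

\begin{definition}
  An \emph{augmented knot} is a link $L=K\sqcup C_{1}\sqcup\dots\sqcup C_{r}$ in which the $C_{j}$ bound disjoint discs $D_{j}$, each meeting the knot $K$ transversally in two points.
  The $C_{j}$ are its \emph{crossing circles}.
\end{definition}

We denote by $T,T_{1},\dots,T_{r}$ the boundary tori of $N$, by $(\mu,\lambda)$ and $(\mu_{j},\lambda_{j})$ their meridians and longitudes, and by $(m,\ell)$ and $(m_{j},\ell_{j})$ the coordinates on $\EE(L)$.
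A component of $\EE(L)$ will be called \emph{dominant} if it has Zariski dense image under
\[
  p=(m,\ell_{1},\dots,\ell_{r})\colon\EE(L)\to(\CC^{\ast})^{r+1}.
\]
Dominant components are maximal.

\begin{proposition}
\label{prop:key}
  Let $L$ be a hyperbolic augmented knot with $r\geq1$.
  Then $\EE(L)$ has a dominant component on which the functions $m_{1},\ell_{1},\dots,\ell_{r}$ are algebraically independent.
\end{proposition}

In other words, $m_{1}$ varies with $m$ when the longitudes of all the crossing circles are held fixed.
Until the end of this section, $L$ is as in Proposition~\ref{prop:key}.

\subsection{Euclidean turnovers}

Fill $T$ along $\mu$ and $T_{1}$ along $\lambda_{1}$, and let the cores of the two solid tori be singular of order $3$.
This defines a compact oriented orbifold $\OO$ with boundary $T_{2}\sqcup\dots\sqcup T_{r}$.
A \emph{turnover} in $\OO$ is an embedded sphere with three cone points.
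These have order $3$, so every turnover is Euclidean.
The pair of pants $P=D_{1}\cap N$, whose boundary curves have slopes $\lambda_{1},\mu,\mu$, caps off to a turnover.

A turnover meets $N$ in a pair of pants.
This surface is incompressible because $\partial N$ is, and hence essential, since $N$ is irreducible and $\partial N$ consists of tori.
By Haken finiteness, we can choose a maximal family of disjoint, pairwise nonparallel turnovers which contains the one given by $P$.
It cuts $\OO$ into orbifolds $\OO_{i}$, and $N$ into manifolds $N_{i}$.
Both singular circles are cut, so the singular locus of each $\OO_{i}$ is a nonempty union of arcs.

\begin{lemma}
\label{lem:pieces}
  The interior of each $\OO_{i}$ has a complete hyperbolic structure of finite volume.
\end{lemma}

\begin{proof}
  A sphere in $\OO$ with zero, one or two cone points meets $N$ in a sphere, a disc or an annulus, whose boundary is essential in $\partial N$.
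  As $N$ is hyperbolic, the sphere bounds a ball, the disc does not exist and the annulus is parallel to the boundary.
  Thus $\OO$ is irreducible and contains no bad $2$-suborbifold.
  The same holds for $\OO_{i}$, which is obtained by cutting along essential suborbifolds.

  All cone points have order $3$, so a closed orientable Euclidean $2$-suborbifold of $\OO_{i}$ is a torus or a turnover.
  A torus is compressible or parallel to the boundary because $N$ is atoroidal.
  A turnover is parallel to the boundary because our family is maximal.
  Hence $\OO_{i}$ is irreducible and atoroidal, with nonempty singular locus, and it is geometric by the Orbifold Theorem \cite{BLP}.

  Now $\partial\OO_{i}$ is Euclidean and contains a turnover, which cannot be a union of Seifert fibres.
  If $\OO_{i}$ is not hyperbolic of finite volume, it is therefore the product of a turnover with an interval, or the quotient of this product by an involution exchanging its ends.
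  Such an involution acts on the turnover as a reflection and creates singular points of order $2$, which $\OO$ does not have.
  In the product case, either two members of the family are parallel, or $N$ fibres over the circle with fibre a pair of pants.
  The first is excluded by our choice and the second by the hyperbolicity of $N$.
\end{proof}

We take the holonomy of $\OO_{i}$ compatible with the orientation of $\OO$.
Its image is discrete and has no element of order $2$, so it lifts to $\SL$ by \cite{Culler}.
Let $\rho_{i}\colon\pi_{1}N_{i}\to\SL$ be the resulting representation.

The boundary of $N_{i}$ is made of pairs of pants, of one annulus around each singular arc, and of some of the tori $T_{2},\dots,T_{r}$.
The \emph{marked curves} of $N_{i}$ are the cores of these annuli and the longitudes $\lambda_{j}$ of these tori.
Under $\rho_{i}$, the cores have order $3$ and trace $-1$, while the longitudes are parabolic.

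\begin{lemma}
\label{lem:open}
  Let $\mathcal{U}_{i}$ be a neighbourhood of $\rho_{i}$ in $\mathrm{Hom}(\pi_{1}N_{i},\SL)$.
  Any assignment of traces to the marked curves which is close enough to that of $\rho_{i}$ is realized by a representation in $\mathcal{U}_{i}$.
\end{lemma}

\begin{proof}
  Suppose that $\partial N_{i}$ contains $b$ pairs of pants and $s$ tori.
  There are $3b/2$ annuli and $\chi(N_{i})=-b/2$, so the number of marked curves is $q=s-3\chi(N_{i})$.
  The representation $\rho_{i}$ is irreducible and is not central on any boundary torus.
  By Thurston's bound \cite[Proposition~3.2.1]{CS}, its character lies on a component $X$ of the character variety of dimension at least $q$.
  Let $\Phi\colon X\to\CC^{q}$ be given by the traces of the marked curves.

  We claim that the character of $\rho_{i}$ is isolated in its fibre.
  Let $\rho$ be close to $\rho_{i}$, with the same traces on the marked curves.
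  The cores of the annuli have order $3$ under $\rho$, so $\rho$ factors through $\pi_{1}\OO_{i}$.
  On a boundary torus, $\rho(\lambda_{j})$ is still parabolic and the whole peripheral group has traces $\pm2$.
  On a turnover, the three traces are $-1$, so $\rho$ is reducible;
  it is then unipotent on the commutator subgroup of the turnover group, which has finite index.
  Hence all peripheral elements of a finite regular manifold cover of $\OO_{i}$ have traces $\pm2$.
  By the local rigidity of complete hyperbolic structures \cite[Chapter~5]{Thurston}, $\rho$ is conjugate to $\rho_{i}$ on this cover.
  The image of the cover has centralizer $\pm I$ and $\rho$ is close to $\rho_{i}$, so the two have the same character.

  It follows that $X$ has dimension $q$ and that $\Phi$ is finite, hence open, at the character of $\rho_{i}$.
  The map from representations to characters is open at an irreducible representation, and the lemma follows.
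\end{proof}

\subsection{Maximal components}

We now glue deformations of the $\rho_{i}$ into representations of $\pi_{1}N$, and estimate the eigenvalue of $\mu_{1}$.

\begin{lemma}
\label{lem:estimate}
  There are a primitive cube root of unity $\omega$, a neighbourhood $U$ of a point $(\omega,\omega,\pm1,\dots,\pm1)$ in $(\CC^{\ast})^{r+1}$, a proper algebraic subset $Z$ of $(\CC^{\ast})^{r+1}$ and a constant $C$ with the following property.
  Every point $(m,\ell_{1},\dots,\ell_{r})$ of $U\setminus Z$ is the image under $p$ of a point of $\EE(L)$ at which
  \begin{equation}
  \label{eq:estimate}
    |m_{1}|^{4}\leq C\,|m^{2}\ell_{1}-1|.
  \end{equation}
\end{lemma}

\begin{proof}
  We first attach a function to each of the annuli into which $T_{1}$ has been cut.

  \medskip
  \noindent{\bf The annuli of $T_{1}$.}
  The pairs of pants of our family meet $T_{1}$ in curves $c_{1},\dots,c_{v}$ parallel to $\lambda_{1}$, with $c_{1}\subset P$.
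  Take the base point on $c_{1}$, represent $\mu_{1}$ by a loop crossing each $c_{k}$ once, and number the curves in the order in which they are crossed.
  Join $c_{k}$ to the base point along this loop.
  The group of the pair of pants containing $c_{k}$ is then generated by $\lambda_{1}$ and a second boundary element $g_{k}$.
  Put $g_{v+1}=\mu_{1}g_{1}\mu_{1}^{-1}$.
  The elements $\lambda_{1},g_{k},g_{k+1}$ all belong to the group of the piece $N_{i}$ which contains the annulus following $c_{k}$.

  This annulus surrounds a singular arc of $\OO_{i}$, which we orient like $\mu_{1}$.
  The arc lifts to an oriented geodesic of hyperbolic space, the axis of $\rho_{i}(\lambda_{1})$.
  Its initial point is fixed by the cusp group $\langle\lambda_{1},g_{k}\rangle$ and its terminal point by the cusp group $\langle\lambda_{1},g_{k+1}\rangle$.
  These two groups are nonabelian, so neither fixes the opposite end.
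  Since $\lambda_{1}$ is a meridian of the oriented singular circle, it rotates in the same direction about all these oriented axes.
  The eigenvalue $\omega$ of $\rho_{i}(\lambda_{1})$ at the initial point is thus the same primitive cube root of unity for all $k$.

  For a representation close to $\rho_{i}$, choose continuously a basis in which $\lambda_{1}$ is diagonal with first entry close to $\omega$, and write
  \[
    g_{k}\mapsto\begin{pmatrix}\ast&\beta_{k}\\ \gamma_{k}&\ast\end{pmatrix},
    \qquad
    g_{k+1}\mapsto\begin{pmatrix}\ast&\beta_{k+1}\\ \gamma_{k+1}&\ast\end{pmatrix}.
  \]
  At $\rho_{i}$ we have $\gamma_{k}=\beta_{k+1}=0$ and $\beta_{k}\gamma_{k+1}\neq0$.
  The quantities
  \[
    R_{k}=\frac{\gamma_{k}\,\beta_{k+1}}{\beta_{k}\,\gamma_{k+1}}
    \qquad\text{and}\qquad
    S=\frac{\beta_{2}}{\beta_{1}^{2}\,\gamma_{2}}
  \]
  do not change when the basis vectors are rescaled, so they are invariant under conjugation.
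  They are continuous near $\rho_{i}$, and $R_{1}=\beta_{1}\gamma_{1}S$.
  We fix neighbourhoods $\mathcal{U}_{i}$ of the $\rho_{i}$ on which $S$ and all the $R_{k}$ are bounded.

  \medskip
  \noindent{\bf Gluing.}
  For $j\geq2$, let $\varepsilon_{j}=\pm1$ be the eigenvalue of $\lambda_{j}$ under the $\rho_{i}$ of its piece.
  Let $(m,\ell_{1},\dots,\ell_{r})$ range over a small neighbourhood $U$ of $(\omega,\omega,\varepsilon_{2},\dots,\varepsilon_{r})$.
  By Lemma~\ref{lem:open}, each $\mathcal{U}_{i}$ contains a representation $\rho_{i}'$ with trace $m+m^{-1}$ on every marked curve lying in $T$, and with trace $\ell_{j}+\ell_{j}^{-1}$ on every marked curve lying in $T_{j}$.

  Recall that if $a$, $b$ and $ab$ in $\SL$ have eigenvalues $x^{\pm1}$, $y^{\pm1}$ and $z^{\pm1}$, then
  \begin{equation}
  \label{eq:commutator}
    2-\tr[a,b]=(xyz)^{-2}(xyz-1)(xy-z)(yz-x)(zx-y),
  \end{equation}
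  and that this vanishes exactly when $\langle a,b\rangle$ is reducible.
  When $x,y,z$ are close to $\omega$, only the factor $xyz-1$ can vanish.
  Let $Z$ be the union of the four hypersurfaces $m^{e}\ell_{1}^{3-e}=1$, for $0\leq e\leq3$.
  Outside $Z$, the two representations induced on any pair of pants of the family from its two sides are irreducible.
  They have the same three boundary traces, so they are conjugate.
  By van Kampen's theorem, there is a representation $\rho$ of $\pi_{1}N$ whose restriction to each $N_{i}$ is conjugate to $\rho_{i}'$.
  It has an eigenvalue point above $(m,\ell_{1},\dots,\ell_{r})$.

  \medskip
  \noindent{\bf The eigenvalue of $\mu_{1}$.}
  Take a basis in which $\rho(\lambda_{1})$ and $\rho(\mu_{1})$ are diagonal, with first entries $\ell_{1}$ and $m_{1}$.
  All the $R_{k}$ can be computed in this one basis, and no $\beta_{k}$ or $\gamma_{k}$ is zero, by irreducibility.
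  Conjugation by $\rho(\mu_{1})$ multiplies the ratio of the off-diagonal entries of a matrix by $m_{1}^{4}$.
  Therefore
  \[
    m_{1}^{4}=\frac{\beta_{v+1}/\gamma_{v+1}}{\beta_{1}/\gamma_{1}}=R_{1}\cdots R_{v}=\beta_{1}\gamma_{1}\,S\,R_{2}\cdots R_{v},
  \]
  and the factor $SR_{2}\cdots R_{v}$ is bounded.
  Finally,
  \[
    \beta_{1}\gamma_{1}\,(\ell_{1}-\ell_{1}^{-1})^{2}=2-\tr\rho([\lambda_{1},g_{1}]).
  \]
  The boundary eigenvalues of $P$ are $\ell_{1},m,m$, so by \eqref{eq:commutator} the right-hand side is a bounded multiple of $m^{2}\ell_{1}-1$.
  As $\ell_{1}$ is close to $\omega$, this gives \eqref{eq:estimate}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
  Enlarge $Z$ so that it contains the images under $p$ of all the components which are not dominant.
  The points given by Lemma~\ref{lem:estimate} then lie on dominant components.

  Suppose that $m_{1},\ell_{1},\dots,\ell_{r}$ are algebraically dependent on each dominant component.
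  Taking a product, we obtain a nonzero polynomial $F(m_{1},\ell_{1},\dots,\ell_{r})$ which vanishes on all of them.
  Since $m_{1}$ is never zero, we may assume that it does not divide $F$.

  A point of $U$ with $m^{2}\ell_{1}=1$ is a limit of points of $U\setminus Z$, and $m_{1}$ tends to $0$ above them by \eqref{eq:estimate}.
  Hence $F(0,\ell_{1},\dots,\ell_{r})=0$ at this point.
  But the equation $m^{2}\ell_{1}=1$ has a solution $m$ close to $\omega$ for every $\ell_{1}$ close to $\omega$.
  The polynomial $F(0,\ell_{1},\dots,\ell_{r})$ thus vanishes on a nonempty open subset of $\CC^{r}$, so $m_{1}$ divides $F$, a contradiction.
\end{proof}

\begin{remark}
  We never need to know whether this component is the geometric one.
  The number of punctures of $D_{1}$, on the other hand, is essential:
  with more than two, the capped-off disc would be a hyperbolic $2$-orbifold, and nothing would force a degeneration.
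\end{remark}

\section{Degrees of $A$-polynomials}
\label{sec:degrees}

We begin by slicing the component of Proposition~\ref{prop:key} with the Dehn filling equations, which yields Theorem~\ref{th:twist}.
We then bound the cusp area of any hyperbolic knot by the degree of its $A$-polynomial.
The two estimates are combined at the end to prove Theorem~\ref{th:alternating}.

\subsection{Dehn fillings}

Let $L$ be an augmented knot and let $n=(n_{1},\dots,n_{r})\in\ZZ^{r}$.
Filling each $T_{j}$ along $\mu_{j}\lambda_{j}^{n_{j}}$ gives the exterior of a knot $K_{n}$ in $\Sph^{3}$, obtained from $K$ by inserting $|n_{j}|$ full twists at each disc $D_{j}$.
In particular, for a constant $c_{L}$ depending only on $L$,
\begin{equation}
\label{eq:crossings}
  \cro(K_{n})\leq c_{L}+2\sum_{j}|n_{j}|.
\end{equation}
The meridian of $K_{n}$ is $\mu$ and its longitude is $\lambda\mu^{e(n)}$ for some integer $e(n)$.

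\begin{proposition}
\label{prop:filling}
  Let $L$ be a hyperbolic augmented knot with $r\geq1$.
  There are constants $c>0$ and $n_{0}$ such that, if $|n_{j}|\geq n_{0}$ for all $j$, then
  \[
    \deg_{\ell}A_{K_{n}}\geq c\,\max_{j}|n_{j}|.
  \]
\end{proposition}

\begin{proof}
  Any crossing circle can be numbered first, so it suffices to obtain the bound $c\,|n_{1}|$.
  Let $\EE_{1}$ be the component given by Proposition~\ref{prop:key}.

  \medskip
  \noindent{\bf A local parametrization.}
  Representations together with a choice of peripheral eigenlines form an algebraic set, and one of its components maps dominantly to $\EE_{1}$, hence to $(\CC^{\ast})^{r+1}$.
  By generic smoothness, this last map has a local holomorphic section at every point outside a proper algebraic subset.
  The set where $|\ell_{1}|=\dots=|\ell_{r}|=1$ is Zariski dense, so we can choose such a point in it, with no coordinate equal to $\pm1$.
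  Writing $\ell_{j}=e^{w_{j}}$, we get a holomorphic family of representations, defined near a point $(m^{0},w^{0})$ with $w^{0}\in(i\RR)^{r}$.
  Its eigenvalue points lie in $\EE_{1}$ and have the form
  \[
    \ell=f(m,w),\qquad m_{j}=e^{h_{j}(m,w)},\qquad\ell_{j}=e^{w_{j}}.
  \]
  As $\EE_{1}$ has dimension $r+1$, they fill a nonempty open subset of it.

  The functions $m_{1},\ell_{1},\dots,\ell_{r}$ are algebraically independent on $\EE_{1}$, so their differentials are generically independent.
  This means that $\partial h_{1}/\partial m$ is not identically zero.
  The coefficient of $dm\wedge dw_{1}$ in Lemma~\ref{lem:isotropic} gives
  \[
    \frac{1}{mf}\,\frac{\partial f}{\partial w_{1}}+\frac{\partial h_{1}}{\partial m}=0,
  \]
  so $\partial f/\partial w_{1}$ is not identically zero either.
  A nonzero holomorphic function cannot vanish on an open subset of $\CC\times(i\RR)^{r}$.
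  After moving $(m^{0},w^{0})$ slightly in this set, we may assume that $a=\frac{\partial f}{\partial w_{1}}(m^{0},w^{0})$ is not zero.

  We use the maximum norm on $\CC^{r}$.
  Choose a closed disc $\Delta$ around $m^{0}$ and a closed ball $B$ of radius $\varepsilon$ around $w^{0}$ such that $|\partial f/\partial w_{1}-a|\leq|a|/3$ on $\Delta\times B$, and such that no $\ell_{j}$ takes the values $\pm1$ there.
  Let $M$ be a bound on $\Delta\times B$ for the $h_{j}$ and for the first derivatives of $f$ and of the $h_{j}$.

  \medskip
  \noindent{\bf Solving the filling equations.}
  Assume that $|n_{j}|\geq n_{0}$ for all $j$, where $n_{0}$ is large in terms of $r$, $a$, $\varepsilon$ and $M$.
  Call $k\in\ZZ^{r}$ \emph{admissible} if $|2\pi ik_{j}/n_{j}-w_{j}^{0}|\leq\varepsilon/2$ for all $j$.
  Since $w^{0}$ is purely imaginary, there are at least $\varepsilon|n_{j}|/2\pi-1$ choices for each $k_{j}$.
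  For $k$ admissible and $m\in\Delta$, the map
  \[
    w\mapsto\left(\frac{2\pi ik_{j}-h_{j}(m,w)}{n_{j}}\right)_{1\leq j\leq r}
  \]
  sends $B$ into itself and has Lipschitz constant at most $rM/n_{0}<1$.
  Its fixed point $w^{k}(m)$ is holomorphic in $m$.

  At this fixed point $m_{j}\ell_{j}^{n_{j}}=1$ for all $j$.
  The representation is diagonalizable on $T_{j}$, so it kills $\mu_{j}\lambda_{j}^{n_{j}}$ and factors through the group of $K_{n}$.
  The graph of the holomorphic function
  \[
    \varphi_{k}(m)=m^{e(n)}f(m,w^{k}(m))
  \]
  is therefore contained in $\EE(K_{n})$, and hence in the curve $A_{K_{n}}=0$.

  \medskip
  \noindent{\bf Separating the solutions.}
  Let $k$ and $k'$ be admissible and differ only in their first coordinate.
  Fix $m$ and put $w=w^{k}(m)$ and $w'=w^{k'}(m)$.
  These points are distinct, since the fixed point determines $k$.
  For $j\geq2$,
  \[
    |w_{j}-w_{j}'|\leq\frac{rM}{n_{0}}\,\|w-w'\|,
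  \]
  so $\|w-w'\|=|w_{1}-w_{1}'|$.
  Integrating $df$ along the segment from $w$ to $w'$, we find
  \[
    |f(m,w)-f(m,w')|\geq\left(\frac{2|a|}{3}-\frac{r^{2}M^{2}}{n_{0}}\right)\|w-w'\|>0.
  \]
  Thus $\varphi_{k}(m)\neq\varphi_{k'}(m)$.

  For all but finitely many $m$ in $\Delta$, the polynomial $A_{K_{n}}(m,\cdot)$ is nonzero.
  We have found at least $\varepsilon|n_{1}|/2\pi-1$ distinct roots of it, and this is at least $\varepsilon|n_{1}|/4\pi$ when $n_{0}$ is large.
\end{proof}

\subsection{Twist number}

To apply Proposition~\ref{prop:filling} to a family of hyperbolic knots, we need to present them as fillings of a hyperbolic link.

\begin{lemma}
\label{lem:parent}
  Let $(K^{i})$ be a sequence of hyperbolic knots with bounded twist number and with $\cro(K^{i})\to\infty$.
  After passing to a subsequence, there are a hyperbolic augmented knot $L$ with $r\geq1$ and vectors $n^{i}\in\ZZ^{r}$ such that $K^{i}=K_{n^{i}}$ and $|n_{j}^{i}|\to\infty$ for every $j$.
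\end{lemma}

\begin{proof}
  Take diagrams with a bounded number of twist regions, put a crossing circle around each region, and remove full twists until it has at most two crossings.
  Finitely many augmented knots arise, so a subsequence consists of fillings of a single one.
  Among all subsequences and all augmented knots with this property, we choose $L$ with $r$ minimal.
  Then $r\geq1$.
  Each $|n_{j}^{i}|$ tends to infinity, for otherwise $n_{j}^{i}$ would be constant on a subsequence and we could perform this twist and discard $C_{j}$.
  The exterior $N$ is irreducible, since crossing circles split from $K$ could be discarded as well.

  Minimality also gives the following property:
  \begin{itemize}
    \item[$(\ast)$] no properly embedded annulus joins $\lambda_{j}$ to an essential curve on another component of $\partial N$.
  \end{itemize}
  Indeed, suppose that there is one.
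  If its second boundary curve lies on $T_{k}$, then it has slope $\lambda_{k}$, because $\lambda_{j}$ and $\lambda_{k}$ are multiples of $\mu$ in $H_{1}(N)$.
  Twisting along the annulus then replaces $(n_{j},n_{k})$ by $(0,n_{k}\pm n_{j})$.
  If the second curve lies on $T$, twisting replaces $n_{j}$ by $0$.
  In both cases the oriented filled manifold is unchanged, and so is the knot, by \cite{GL}.
  We could therefore discard $C_{j}$.

  Assume now that the JSJ decomposition of $N$ has at least one torus.
  Its dual graph is a tree.
  We claim that, for large $i$, every filled piece is irreducible with incompressible boundary, and that no leaf of the tree becomes a thickened torus.

  A hyperbolic piece stays hyperbolic, by Thurston's Dehn filling theorem \cite{Thurston}.
  A Seifert piece $\Sigma$ embeds in $\Sph^{3}$, so its base is planar;
  if it has $b$ boundary tori and $s$ singular fibres, then $b+s\geq3$.
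  Suppose first that the fibre is not $\lambda_{j}$ on any torus $T_{j}$ of $\Sigma$.
  For large $i$ each filling then adds a singular fibre, $b+s$ is unchanged, and the claim holds for $\Sigma$.

  Suppose next that the fibre is $\lambda_{j}$ on some $T_{j}$.
  By $(\ast)$, $\Sigma$ contains no other component of $\partial N$.
  The filling adds a regular fibre and lowers $b+s$ by one, so we need only consider the case $b+s=3$, in which $b\geq2$.
  If $b=3$, the filled piece is a thickened torus, but $\Sigma$ is not a leaf.
  If $b=2$, filling along $\mu_{j}$ gives a solid torus in $\Sph^{3}$ in which $C_{j}$ is a $(u,v)$-cable, with $u\geq2$ and $v$ prime to $u$.
  The fibre then has slope $uv\neq0$ on $T_{j}$, contrary to our assumption.
  This proves the claim.

  Each side of a JSJ torus contains a leaf, so this torus remains incompressible and not parallel to the boundary in the exterior of $K^{i}$.
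  This contradicts the hyperbolicity of $K^{i}$.
  Hence $N$ is Seifert fibred or hyperbolic, and it is hyperbolic since it has hyperbolic fillings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:twist}]
  If no constant $c_{t}$ exists, there are hyperbolic knots $K^{i}$ with $\tw(K^{i})\leq t$ for which the ratio $\deg_{\ell}A_{K^{i}}/\cro(K^{i})$ tends to $0$.
  The degrees are positive, so $\cro(K^{i})\to\infty$ and Lemma~\ref{lem:parent} applies.
  On the subsequence that it provides, Proposition~\ref{prop:filling} and \eqref{eq:crossings} bound the ratio from below by a positive constant, a contradiction.
\end{proof}

\subsection{Cusp area}

Let $K$ be any hyperbolic knot and let $T$ now be the boundary of its maximal cusp, with its Euclidean metric.
The \emph{normalized length} of a class $\xi\in H_{1}(T;\RR)$ is $|\xi|/\sqrt{\area(T)}$.

An incomplete hyperbolic structure with Dehn surgery type singularities has a complex length map $\LL\colon H_{1}(T;\RR)\to\CC$, which is an isomorphism of real vector spaces.
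The eigenvalues of its holonomy are $m=\pm e^{\LL(\mu)/2}$ and $\ell=\pm e^{\LL(\lambda)/2}$, and its \emph{Dehn surgery coefficient} is $\LL^{-1}(2\pi i)$.
We use the following result, which is Theorem~1.2 of \cite{HK} together with the deformation by which it is proved there.

\begin{theorem}[Hodgson--Kerckhoff \cite{HK}]
\label{th:HK}
  Let $\xi\in H_{1}(T;\RR)$ have normalized length greater than $7.5832$.
  The complete structure can be deformed through a path of hyperbolic structures with Dehn surgery coefficients $\xi/s$, for $0<s\leq1$.
  Along this path, the space of deformations of the holonomy is a smooth complex curve.
\end{theorem}

We also need the fact, established in \cite[Section~4]{CCGLS}, that the form
\[
  \eta=\log|\ell|\;d\arg m-\log|m|\;d\arg\ell
\]
is exact on the normalization of each component of the curve $A_{K}=0$ in $(\CC^{\ast})^{2}$.

\begin{proposition}
\label{prop:area}
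  For every hyperbolic knot $K$,
  \[
    \area(T)\leq2\cdot10^{4}\,(\deg A_{K})^{2}.
  \]
\end{proposition}

\begin{proof}
  Put $d=\deg A_{K}$.
  We show first that $\lambda$ has normalized length at most $23d$.
  If not, Theorem~\ref{th:HK} applies to $\xi=\lambda/(2d+1)$, since $23d/(2d+1)\geq23/3$.
  Along the resulting path, $\LL(\lambda)=2\pi i(2d+1)s$.
  Thus $|\ell|=1$, and $\ell$ goes $d+\frac12$ times around the unit circle.
  As $\LL$ is an isomorphism, $\LL(\mu)$ is never purely imaginary, so $\log|m|$ is nonzero and has constant sign.

  The eigenvalues are holomorphic on the smooth curve of deformations, so the path lifts to the normalization $Y$ of one component of $A_{K}=0$.
  Along it, $\eta=-\pi(2d+1)\log|m|\,ds$.
  A primitive of $\eta$ is therefore strictly monotonic on the lifted path, which must be injective.
  It follows that the nonconstant function $\ell$ takes some value at $d+1$ distinct points of $Y$.
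  But the degree of $\ell$ on $Y$ is the degree in $m$ of a factor of $A_{K}$, which is at most $d$.
  This is a contradiction.

  Since $\area(T)\leq|\mu|\,|\lambda|$, we have $\sqrt{\area(T)}\leq23d\,|\mu|$.
  The filling along $\mu$ is $\Sph^{3}$, so $|\mu|\leq6$ by the theorem of Agol \cite{Agol} and Lackenby \cite{Lackenby}.
  It remains to note that $138^{2}<2\cdot10^{4}$.
\end{proof}

\subsection{Alternating knots}

For alternating knots, the size of the cusp controls the twist number.
Every hyperbolic alternating knot has a prime, twist-reduced alternating diagram, to which the following applies.

\begin{theorem}[Lackenby--Purcell {\cite[Theorem~1.1]{LP}}]
\label{th:LP}
  If a hyperbolic knot has a prime, twist-reduced alternating diagram with $t$ twist regions, then its maximal cusp has volume at least $2.278\cdot10^{-19}\,(t-2)$.
\end{theorem}

The volume of a cusp is half the area of its boundary.
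With Proposition~\ref{prop:area}, we obtain for every hyperbolic alternating knot
\begin{equation}
\label{eq:tw}
  \tw(K)\leq5\cdot10^{22}\,(\deg A_{K})^{2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:alternating}]
  Let $K$ be a nontrivial alternating knot with $\deg A_{K}\leq d$.

  \medskip
  \noindent{\bf Prime knots.}
  By Menasco \cite{Menasco}, a prime alternating knot is a $(2,q)$-torus knot or is hyperbolic.
  In the first case, $\EE(K)$ contains one of the curves $\ell m^{\pm2q}=-1$ (see \cite{CCGLS}), so $2|q|\leq d$.
  In the second case, \eqref{eq:tw} gives $\tw(K)\leq t$ with $t=5\cdot10^{22}d^{2}$, and Theorem~\ref{th:twist} gives $\cro(K)\leq d/c_{t}$.
  This leaves finitely many prime knots.

  \medskip
  \noindent{\bf Composite knots.}
  Let $J$ be an oriented prime summand of $K$, occurring $k$ times.
  It is alternating, again by \cite{Menasco}.
  Let $\rho$ be a representation of the group of $J$ with eigenvalue point $(m,\ell)$, and let $1\leq j\leq k$.
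  The group of $K$ is the amalgam of the groups of its summands along the meridian.
  We define a representation of it by using $\rho$ on $j$ copies of $J$, and the abelian representation $\mu\mapsto\rho(\mu)$ on all the other summands.
  The longitude of $K$ is the product of the longitudes of the summands, so
  \[
    (m,\ell^{j})\in\EE(K)\qquad\text{for }1\leq j\leq k.
  \]

  The case $j=1$ shows that $A_{J}$ divides $A_{K}$, so $J$ belongs to the finite list found above.
  Moreover, $\EE(J)$ contains a curve on which neither $m$ nor $\ell$ is constant:
  the curve $\ell m^{\pm2q}=-1$ if $J$ is a torus knot, and the geometric component if $J$ is hyperbolic.
  Outside a countable subset of this curve, the points $(m,\ell^{j})$ are distinct points of $A_{K}=0$ and the polynomial $A_{K}(m,\cdot)$ is nonzero.
  Hence $k\leq d$.

  The prime summands of $K$ thus come from a finite list, and each occurs at most $d$ times.
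  There are only finitely many such knots.
\end{proof}

\begin{remark}
  For prime knots, the only properties of alternating diagrams that we used are Menasco's dichotomy and Theorem~\ref{th:LP}.
  The degree of the $A$-polynomial therefore tends to infinity in any infinite family of hyperbolic knots in which the twist number is bounded by a function of the cusp area.
\end{remark}

\end{document}
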